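\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SG}{\mathfrak{S}}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Betti numbers of configurations on an elliptic curve]
{An elementary proof of the growth of Betti numbers of ordered
configurations on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pagaria's theorem that, for $k\geq 3$, the $k$-th
Betti number of the space of $n$ ordered points on an elliptic curve is a
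polynomial in $n$ of degree exactly $2k-2$. We also obtain by hand the
polynomials for $k\leq 5$ and the leading coefficient for every $k$, which
has the conjectured value for $k\geq 6$.
\end{abstract}

\maketitle

Let $C$ be a complex elliptic curve and let $b_k(n)$ be the $k$-th Betti
number of
\[ \conf(C,n)=\{(z_1,\dots,z_n)\in C^n \mid z_i\neq z_j \text{ for } i\neq j\}. \]
Church's stability theorem \cite{Church} gives $b_k(n)=O(n^{2k})$. Pagaria
\cite[Corollary 2.9]{Pagaria} proved that for $k\geq3$ the function $b_k$ is
a polynomial of degree exactly $2k-2$, in which $\binom{n}{2k-2}$ has
coefficient at least $\binom{2k-3}{k-3}$. His proof filters the Kri\v{z}
model and uses the representation theory of the category of finite sets to
show that the differential is strict. The lower bound then comes from a
plethysm and the Littlewood--Richardson rule. The upper bound comes from
inductions whose first cases are checked by computer.

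Our proof needs none of these tools. We first remove a point from $C$. The
resulting model is a direct sum of complexes that do not depend on $n$, so no
question of strictness arises (Proposition~\ref{prop:support}). The lower
bound follows from the pigeonhole principle and one case of Pieri's rule
(Lemma~\ref{lem:hook}). The upper bound reduces, by taking leading terms, to
the fact that a constant function which changes sign is zero
(Lemmas~\ref{lem:matching} and~\ref{lem:vanishing}). Together these prove the
growth statement, Theorem~\ref{thm:main}(1).

Appendix~\ref{app} is needed only for the exact values in
Theorem~\ref{thm:main}(2). It derives by hand the formulas for
$b_0,\dots,b_5$, which were found by computer in \cite{Pagaria}. It also shows
that the bound $\binom{2k-3}{k-3}$ is attained for all $k\geq6$. This was
conjectured in \cite{Pagaria}, whose formulas already show that $k=3,4,5$ are
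exceptions. Along the way we reprove the strictness theorem directly, for
every variety of Euler characteristic zero (Theorem~\ref{thm:strict}).

\medskip
Several ingredients come from earlier work. The splitting
$\conf(C,n+1)\cong C\times\conf(C\setminus 0,n)$ is classical. It is used in
the computations of \cite{Pagaria}, and Wawrykow \cite{Wawrykow} used it to
transfer Pagaria's theorem to the punctured curve; we argue in the opposite
direction. The model of the punctured curve comes from \cite{Totaro} and was
applied to unordered configurations in \cite{CH,HR}. Its decomposition by
supports is a cochain version of the $\mathrm{FI}\sharp$ structure of
\cite{CEF}. The hook in Lemma~\ref{lem:hook} is Pagaria's, as is the plan of
showing that it is absent from the neighbouring terms. Finally, the complex
$K$ below is dual to one studied by Getzler \cite{Getzler} with Kostant's
Laplacian; see also Sam \cite{Sam}. Our statements about $K$ can also be
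extracted from their work, and Lemma~\ref{lem:laplace} follows Getzler's
method. We prove everything that we use about $K$.

\section{The Kri\v{z} model and the punctured curve}

\subsection*{The Kri\v{z} model}
Cohomology has rational coefficients. We write $[n]=\{1,\dots,n\}$ and denote
by $s_{ij}\in\SG_n$ the transposition of $i$ and $j$. Let $X$ be a connected
smooth complex projective variety of positive dimension. For $v\in H^*(X)$,
let $v_i\in H^*(X^n)$ be its pullback from the $i$-th factor. Let
$\Delta_{ij}$ be the class of the diagonal $\{z_i=z_j\}$.

\begin{definition}
The graded commutative algebra $E(X,n)$ is generated over $H^*(X^n)$ by
elements $G_{ij}=G_{ji}$, $i\neq j$, of degree $2\dim_{\mathbb C}X-1$,
subject to
\[ G_{ij}v_i=G_{ij}v_j,\qquad G_{ij}G_{jl}+G_{jl}G_{li}+G_{li}G_{ij}=0. \]
The differential vanishes on $H^*(X^n)$, and $dG_{ij}=\Delta_{ij}$. A class of
$H^p(X^n)$ times $q$ generators $G_{ij}$ has bidegree $(p,q)$. The group
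$\SG_n$ acts by permuting indices.
\end{definition}

A graph $\Phi$ on $[n]$ is a \emph{monotonic forest} if each vertex has at
most one smaller neighbour. The smallest vertex of each tree is its
\emph{root}, and every other vertex has exactly one smaller neighbour. Let
$G_\Phi$ be the product, in some fixed order, of the $G_{ij}$ over the edges
of $\Phi$. Fix a homogeneous basis of $H^*(X)$ containing $1$. We quote only
two facts about configuration spaces.

\begin{theorem}\label{thm:kriz}\leavevmode
\begin{enumerate}
\item (\cite{Kriz,Totaro}) The cohomology of $E(X,n)$ is $H^*(\conf(X,n))$.
\item (\cite{Bez}; see \cite[Section 2]{AAB}) A basis of $E(X,n)$ is formed by
the monomials $G_\Phi\prod_\rho (v^\rho)_\rho$, where $\Phi$ is a monotonic
forest, $\rho$ runs over its roots, and each label $v^\rho$ belongs to the
basis of $H^*(X)$.
\end{enumerate}
\end{theorem}

\subsection*{Removing a point}
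Choose a basis $x,y$ of $H^1(C)$ such that $yx$ is the class of a point. The
diagonal is a fibre of the difference map, so
$\Delta_{ij}=(y_i-y_j)(x_i-x_j)$.

\begin{definition}
Let $A(n)$ be the quotient of $E(C,n)$ by the ideal generated by the cocycles
$y_ix_i$. In $A(n)$ we have
\[ dG_{ij}=\omega_{ij}:=x_iy_j+x_jy_i. \]
\end{definition}

The ideal is spanned by the basis monomials having a label $yx$. So $A(n)$ has
a basis of monotonic forests in which each tree is either \emph{unmarked} or
\emph{marked} by $x$ or $y$. Since $x_i\omega_{ij}=y_i\omega_{ij}=0$, a marked
tree is a cocycle. This gives the following rule.
\begin{quote}
The differential of a basis monomial is the signed sum of all ways to cut one
edge of an unmarked tree and to mark one piece by $x$ and the other by $y$.
\end{quote}

\begin{proposition}\label{prop:puncture}
As bigraded vector spaces, $H(E(C,n+1))\cong H^*(C)\otimes H(A(n))$.
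\end{proposition}

\begin{proof}
Number the points $0,\dots,n$, and put $x_i'=x_i-x_0$ and $y'_i=y_i-y_0$ for
$i\in[n]$. Then $dG_{0i}=y_i'x_i'$. The assignment
\[ x_0\mapsto x,\quad y_0\mapsto y,\quad x'_i\mapsto x_i,\quad
y'_i\mapsto y_i,\quad G_{ij}\mapsto G_{ij},\quad G_{0i}\mapsto0 \]
respects the relations and the differential. It therefore defines a morphism
$\phi\colon E(C,n+1)\to H^*(C)\otimes A(n)$.

Deleting the vertex $0$ from the forests of Theorem~\ref{thm:kriz}(2) gives
\[ E(C,n+1)=\bigoplus_\Phi H^*(C)\otimes G_\Phi\otimes\bigotimes_\rho
\langle 1,\ x'_\rho,\ y'_\rho,\ y'_\rho x'_\rho,\ G_{0\rho}\rangle, \]
where $\Phi$ is a monotonic forest on $[n]$ and $\rho$ runs over its roots.
Filter the source and target of $\phi$ by the number of edges of $\Phi$. On
the associated graded complexes, all that remains of the differentials is
$G_{0\rho}\mapsto y'_\rho x'_\rho$. In each factor $\phi$ divides out exactly
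this acyclic pair. Hence $\gr\phi$ is a quasi-isomorphism, and so is $\phi$.
\end{proof}

\subsection*{Supports}
The \emph{support} of a basis monomial is the set of vertices that lie on an
edge or have a label other than $1$. Let $R(r)\subseteq A(r)$ be the span of
the monomials with support $[r]$.

\begin{proposition}\label{prop:support}
The space $R(r)$ is a subcomplex. With $h^{p,q}_r=\dim H^{p,q}(R(r))$, we have
for all $n\geq0$
\[ \dim H^{p,q}(A(n))=P^{p,q}(n):=\sum_{r=p+q}^{p+2q}h_r^{p,q}\binom nr. \]
\end{proposition}

\begin{proof}
Both pieces of a cut tree get marked, so $d$ preserves supports. Thus $A(n)$
is the direct sum of one copy of $R(|S|)$ for each $S\subseteq[n]$. A monomial
of $R^{p,q}(r)$ has $r-q$ trees, of which $m=r-p-q$ are unmarked. Each
unmarked tree contains an edge, so $0\leq m\leq q$.
\end{proof}

\section{The growth of the Betti numbers}

Both bounds come from the extreme case $m=q$. Put $K^{p,m}=R^{p,m}(p+2m)$. Its
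monomials are the \emph{matchings}, which consist of $p$ marked isolated
vertices and $m$ disjoint unmarked edges. The group $\SG_{p+2m}$ permutes them
up to sign, and $d$ maps $K^{p,m}$ equivariantly to $K^{p+2,m-1}$.

\subsection*{A hook partition}
Let $V_\lambda$ be the irreducible representation of the symmetric group
indexed by $\lambda$. By Pieri's rule \cite[I.5]{Macdonald},
\begin{equation}\label{eq:pieri}
\Ind_{\SG_a\times\SG_b}^{\SG_{a+b}}(1\boxtimes\sgn)
=V_{(a,1^b)}\oplus V_{(a+1,1^{b-1})},
\end{equation}
where the second summand is omitted if $b=0$. In particular $V_{(a,1^b)}$ has
a nonzero $\SG_a$-invariant vector. Its dimension is $\binom{a+b-1}{b}$.

\begin{lemma}\label{lem:hook}
For $q\geq1$ we have $h^{2,q}_{2q+2}\geq\binom{2q+1}{q-1}$.
\end{lemma}

\begin{proof}
It suffices to show that $V_{(q+3,1^{q-1})}$ occurs in the middle term of
\[ K^{0,q+1}\longrightarrow K^{2,q}\longrightarrow K^{4,q-1} \]
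and in neither outer term.

Consider a matching in $K^{p,m}$ and let $a>\min(p,2)+m+1$. Then $[a]$
contains two vertices with the same mark, or two whole edges. Exchanging them
changes the sign of the monomial, so its average over $\SG_a$ is zero. Hence
the outer terms have no $\SG_{q+3}$-invariants and do not contain
$V_{(q+3,1^{q-1})}$. Likewise, for $q\geq2$ the middle term has no
$\SG_{q+4}$-invariants and does not contain $V_{(q+4,1^{q-2})}$.

Now put
\[ u=x_1y_2G_{34}\prod_{i=5}^{q+3}G_{i,\,i+q-1},\qquad
z=\sum_{\sigma\in\SG_{q+3}}\sigma u\in K^{2,q}. \]
Only $\sigma=1$ and $\sigma=s_{34}$ send $u$ to $\pm u$, and both fix it, so
$z\neq0$. Exchanging two of the last $q-1$ vertices acts on $u$ as minus the
exchange of their partners, so it sends $z$ to $-z$. Therefore $z$ generates a
nonzero quotient of \eqref{eq:pieri} with $(a,b)=(q+3,q-1)$. The second
summand has been excluded, so this quotient is $V_{(q+3,1^{q-1})}$.
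\end{proof}

\subsection*{Upper bounds}
We treat matchings first and then arbitrary forests. For $p=0$, compare
\cite[Proposition 1.2]{AAB}.

\begin{lemma}\label{lem:matching}
If $p\leq1$ and $m>p$, then $d$ is injective on $K^{p,m}$.
\end{lemma}

\begin{proof}
For $p=0$, the coefficient of $G_{ab}u$ in an element $z$ equals the
coefficient of $x_ay_bu$ in $dz$.

Let $p=1$ and $dz=0$. The differential preserves the number of marks $x$ minus
the number of marks $y$, and commutes with the substitution
$(x,y)\mapsto(y,-x)$. So we may assume that all monomials of $z$ have the mark
$x$. For each ordering $(a,b_1,c_1,\dots,b_m,c_m)$ of $[2m+1]$, let
$f(a,b_1,c_1,\dots,b_m,c_m)$ be the coefficient of
$x_aG_{b_1c_1}\cdots G_{b_mc_m}$ in $z$. The coefficient of
$x_ax_{b_1}y_{c_1}G_{b_2c_2}\cdots G_{b_mc_m}$ in $dz$ is
\[ f(b_1,a,c_1,\dots)-f(a,b_1,c_1,\dots)=0. \]
The same holds with any endpoint of any edge in place of $b_1$. So $f$ is
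unchanged when its first argument is exchanged with any other, and hence $f$
is constant. But $f$ changes sign when $(b_1,c_1)$ is exchanged with
$(b_2,c_2)$. Thus $f=0$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
If $p\leq1$ and $m=r-p-q>p$, then $h^{p,q}_r=0$.
\end{lemma}

\begin{proof}
Take any monomial of $R(r)$. In each unmarked tree the two smallest vertices
are adjacent; call the edge between them the \emph{first edge}. Deleting all
first edges and forgetting the marks leaves a monotonic forest $\Psi$. The
monomial equals $\pm uG_\Psi$, where $u$ is the matching on the roots of
$\Psi$ formed by the marks and the first edges. Define the \emph{height} of
the monomial to be the sum of the roots of $\Psi$.

Consider the terms of its differential. Cutting a first edge does not change
$\Psi$. Cutting another edge $ij$ of an unmarked tree, with $i<j$, changes one
root of $\Psi$: the second smallest vertex of that tree is replaced by the
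larger vertex $j$. Therefore
\[ d(uG_\Psi)=(du)\,G_\Psi+\text{monomials of greater height}. \]

Suppose that $R^{p,q}(r)$ contains a nonzero cocycle. Write its part of least
height as $\sum_\Psi z_\Psi G_\Psi$, where $z_\Psi$ lies in the copy of
$K^{p,m}$ on the roots of $\Psi$. Then $\sum_\Psi(dz_\Psi)G_\Psi=0$. Each term
here is a basis monomial written in the above form, and that form is unique.
So $dz_\Psi=0$ for every $\Psi$. Lemma~\ref{lem:matching} gives $z_\Psi=0$ for
every $\Psi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Each $b_k(n)$ is a polynomial function of $n\geq1$.
\begin{enumerate}
\item For $k\geq3$ its degree is exactly $2k-2$. More precisely,
\[ b_k(n)=c_k\binom{n}{2k-2}+O(n^{2k-3}),\qquad c_k\geq\binom{2k-3}{k-3}. \]
\item For $k\geq6$ we have $c_k=\binom{2k-3}{k-3}$. For $k\leq5$ we have
$b_0=1$, $b_1=2n$ and
\begin{align*}
b_2&=2\binom n3+3\binom n2+n,\\
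b_3&=14\binom n4+8\binom n3+2\binom n2,\\
b_4&=32\binom n6+74\binom n5+33\binom n4+5\binom n3,\\
b_5&=63\binom n8+427\binom n7+490\binom n6+154\binom n5+18\binom n4.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta_k=\sum_{p+q=k}P^{p,q}$. Theorem~\ref{thm:kriz} and
Propositions~\ref{prop:puncture} and~\ref{prop:support} give the polynomial
expression
\begin{equation}\label{eq:betti}
b_k(n)=\beta_k(n-1)+2\beta_{k-1}(n-1)+\beta_{k-2}(n-1).
\end{equation}

(1) Suppose that $p+q=k$ and $h_r^{p,q}\neq0$. If $p\leq1$, then $r\leq k+1$
by Lemma~\ref{lem:vanishing}. If $p\geq2$, then $r\leq p+2q=2k-p\leq2k-2$.
Thus $\deg\beta_k\leq\max(k+1,2k-2)$ for every $k$. For $k\geq3$ it follows
that $\deg b_k\leq2k-2$, and that only the first term of \eqref{eq:betti}
contributes in this degree. By Lemma~\ref{lem:hook},
\[ c_k=\sum_{p+q=k}h^{p,q}_{2k-2}\ \geq\ h^{2,k-2}_{2k-2}\ \geq\
\binom{2k-3}{k-3}. \]

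(2) The first of these inequalities is an equality for $k\geq4$, since then
$k+1<2k-2$. The second is an equality for $k\geq6$ by Lemma~\ref{lem:laplace}.
Table~\ref{table} gives $\beta_0=1$, $\beta_1=2n$ and
\begin{gather*}
\beta_2=5\tbinom n2+2\tbinom n3,\qquad
\beta_3=18\tbinom n3+14\tbinom n4,\qquad
\beta_4=79\tbinom n4+106\tbinom n5+32\tbinom n6,\\
\beta_5=432\tbinom n5+853\tbinom n6+490\tbinom n7+63\tbinom n8.
\end{gather*}
Substitute these in \eqref{eq:betti} and collect terms using
$\binom{n-1}{r-1}+\binom{n-1}{r}=\binom nr$.
\end{proof}

\begin{remark}
The arXiv text of \cite{Pagaria} prints $32$ for the coefficient of
$\binom n4$ in $b_4$. This is a misprint. The tables there give $b_4(4)=53$,
and the formula is quoted with $33$ in \cite[Theorem 4.1]{Wawrykow}.
\end{remark}

\appendix
\section{Small cases and the leading coefficient}\label{app}

We prove one linear relation among the numbers $h^{p,q}_r$ and compute some of
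them at each end of the range $p+q\leq r\leq p+2q$. Euler characteristics then
determine all of them for $p+q\leq5$.

\subsection*{Strictness}
For $S\subseteq[n]$, the basis monomials of $E(X,n)$ with support contained in
$S$ span a subcomplex $E(S)\cong E(X,|S|)$. Put $F_r=\sum_{|S|\leq r}E(S)$.
The next result is due to Pagaria. Our proof keeps the action of arbitrary
maps of finite sets from \cite{EWG,Pagaria}, but replaces the representation
theory by one explicit operator. Related projectors appear in
\cite{CEF,Powell}.

\begin{theorem}\label{thm:strict}
If $\chi(X)=0$, then $F_r\cap\operatorname{im}d=d(F_r)$ for all $r$.
Consequently cohomology commutes with $\gr_F$, and for all $n\geq0$
\[ \dim H^{p,q}(E(X,n))=\sum_{r\leq p+2q}\binom nr
\dim H^{p,q}\bigl(E(X,r)/F_{r-1}\bigr). \]
\end{theorem}

\begin{proof}
The formula follows from the first claim, because $F_r/F_{r-1}$ is a direct
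sum of $\binom nr$ copies of $E(X,r)/F_{r-1}$. For the first claim it is
enough to show that if $z\in F_r$ has bidegree $(p,q)$ with $q>0$ and
$dz\in F_{r-1}$, then $dz\in d(F_{r-1})$. By the same direct sum we may treat
each support of size $r$ separately. So assume $r=n$.

A map $[n]\to[n]$ acts on $E(X,n)$ by substitution of indices, with
$G_{ii}=0$. It commutes with $d$, because the diagonal class restricts on the
diagonal to $\chi(X)$ times the class of a point. Let $e_{ij}$ be the map that
sends $i$ to $j$ and fixes the other indices. Define
\[ N=\sum_{i<j}\Bigl(\prod_{l\neq i,j}(1-e_{li})\Bigr)
(1+s_{ij}-e_{ij}-e_{ji}). \]
In each summand, the right factor kills monomials whose support misses $i$ or
$j$. If the support misses another index $l$, the right factor preserves this
property, and then $1-e_{li}$ kills the result; the factors $1-e_{li}$ commute
with each other. Hence $N(F_{n-1})=0$. A map that is not bijective has image
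in $F_{n-1}$, so $N$ agrees modulo $F_{n-1}$ with
$\Theta=\sum_{i<j}(1+s_{ij})$.

We claim that $\Theta$ is invertible on $E^{p,q}(X,n)$. Each $1+s_{ij}$ is
positive semidefinite for an invariant inner product. So $\Theta w=0$ implies
$s_{ij}w=-w$ for all $i\neq j$. The residue
$D_{ij}=e_{ji}\circ\partial/\partial G_{ij}$ kills the defining relations, so
it is well defined on $E(X,n)$. It satisfies $D_{ij}s_{ij}=D_{ij}$, and
therefore $D_{ij}w=0$. If $w\neq0$, choose among the edges of its basis
monomials an edge $ij$, $i<j$, with $j$ maximal. The terms of $w$ containing
this edge add up to $G_{ij}w'$, where $w'\neq0$ does not involve $j$. Then
$D_{ij}w=w'\neq0$, a contradiction.

Choose a polynomial $g$ with $g(\Theta)\Theta=1$ on $E^{p,q}(X,n)$. Then
$z-g(N)Nz$ lies in $F_{n-1}$, and its differential is $dz-g(N)N\,dz=dz$.
\end{proof}

\begin{corollary}\label{cor:alternating}
For $q>0$ we have $\sum_r(-1)^rh_r^{p,q}=0$.
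\end{corollary}

\begin{proof}
By Proposition~\ref{prop:puncture}, the polynomial of Theorem~\ref{thm:strict}
for $X=C$ equals $(P^{p,q}+2P^{p-1,q}+P^{p-2,q})(n-1)$. It vanishes at $n=0$
because $E(C,0)=\Q$. Induction on $p$ gives $P^{p,q}(-1)=0$, which is the
claim.
\end{proof}

\subsection*{Matchings with two marks}
The \emph{content} of the box in row $i$ and column $j$ of a Young diagram is
$j-i$. We use two classical facts.
\begin{itemize}
\item The sum $Z$ of all transpositions acts on $V_\lambda$ by the sum of the
contents of $\lambda$ \cite[I.7, Example 7]{Macdonald}.
\item The representation $K^{0,q}$, whose characteristic is the plethysm
$e_q\circ h_2$, is $\bigoplus_\alpha V_{\mu(\alpha)}$. Here
$\alpha=(\alpha_1>\dots>\alpha_\ell>0)$ runs over the partitions of $q$ into
distinct parts, and the $i$-th diagonal box of $\mu(\alpha)$ has $\alpha_i$
boxes to its right and $\alpha_i-1$ below it \cite[I.8, Example 6]{Macdonald}.
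\end{itemize}
Note that the contents of $\mu(\alpha)$ add up to $q$.

\begin{lemma}\label{lem:laplace}
The number $h^{2,q}_{2q+2}$ equals $10,32,63$ for $q=1,2,3$, and equals
$\binom{2q+1}{q-1}$ for $q\geq4$.
\end{lemma}

\begin{proof}
Declare the matchings orthonormal. The cohomology at $K^{2,q}$ is then
isomorphic to the kernel of $L=dd^*+d^*d$. Write $d=\sum_e d_e$, where $e$
runs over pairs of vertices and $d_{ij}(G_{ij}u)=\omega_{ij}u$. The adjoint
$d_{ij}^*$ sends $x_iy_ju$ and $x_jy_iu$ to $G_{ij}u$, and kills the other
matchings. The operator $d_ed_f^*+d_f^*d_e$ acts on a matching as follows.
\begin{itemize}
\item If $e$ and $f$ are disjoint, it is zero.
\item If $e=f=ij$, it is $1+s_{ij}$ when $ij$ is an edge or both $i$ and $j$
are marked, and zero otherwise.
\item If $e=ij$ and $f=jl$ with $l\neq i$, it is $-s_{il}$ when $ij$ is an
edge and $l$ is marked, and zero otherwise. Indeed
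$d_{jl}^*(\omega_{ij}v_l)=-G_{jl}v_i$ for $v\in\{x,y\}$.
\end{itemize}
On a matching in $K^{2,q}$, let $\tau$ exchange the two marked vertices, and
let $Z'$ be the sum of the transpositions of a marked with an unmarked vertex.
The list gives $L=2q+1+\tau-Z'$. The four transpositions between two different
edges cancel in pairs, because the $G_{ij}$ anticommute. Hence $Z=q+\tau+Z'$
and
\[ L=3q+1+2\tau-Z. \]

The four ways of marking two vertices span one trivial and three sign
representations of $\SG_2$. By Pieri's rule, the constituents of $K^{2,q}$ are
obtained by adding two boxes to some $\mu(\alpha)$. Boxes in different columns
give one copy, with $\tau=1$. Boxes in different rows give three copies, with
$\tau=-1$. The operator $L$ vanishes on a constituent exactly when the two new
contents add up to $2q+1+2\tau$.

The first box added to row $i$ has content $\alpha_i+1$ if $i\leq\ell$, and
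content at most $0$ otherwise. So two boxes in different rows have total
content at most $q+2$. For $\tau=1$ we need the total $2q+3$. This forces
$\alpha=(q)$ with both boxes in the first row, which gives $(q+3,1^{q-1})$, of
dimension $\binom{2q+1}{q-1}$.

For $\tau=-1$ we need the total $2q-1$, so $q\leq3$ and $\mu(\alpha)$ is one
of $(2)$, $(3,1)$, $(3,3)$, $(4,1,1)$. The last gives no solution. The others
give exactly $(3,1)$, $(4,2)$, $(4,4)$, of dimensions $3,9,14$. The values for
$q=1,2,3$ are therefore $1+3\cdot3$, $5+3\cdot9$ and $21+3\cdot14$.
\end{proof}

\subsection*{Forests with all trees marked}

\begin{lemma}\label{lem:marked}
Suppose that $q=0$, or that $q\leq2$ and $p\geq q+2$. Then $h^{p,q}_{p+q}$ is
$p+1$ times the number of monotonic forests on $[p+q]$ with $q$ edges. In
particular
\[ h_p^{p,0}=p+1,\quad h_4^{3,1}=24,\quad h_5^{4,1}=50,\quad
h_6^{5,1}=90,\quad h_6^{4,2}=5\cdot85=425. \]
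\end{lemma}

\begin{proof}
With $U=\langle x,y\rangle$, we have
$R^{p,q}(p+q)=\bigoplus_\Phi G_\Phi\otimes U^{\otimes p}$, and this space
consists of cocycles. Let $J$ be the kernel of its projection to
$\bigoplus_\Phi\operatorname{Sym}^pU$. Every coboundary lies in $J$, since
$\omega_{ij}=x_iy_j-y_ix_j$. We must show that $J$ consists of coboundaries.

For each $\Phi$ fix an isolated vertex $j$. The transpositions of one tensor
factor with the others generate $\SG_p$. So $J$ is spanned by products of
$G_\Phi\,\omega_{cj}$, where $c$ lies in another tree, with marks on the
remaining trees. Marked trees are cocycles and can be factored out. According
to the size of the tree of $c$, it suffices to show that
\[ \omega_{cj},\qquad \xi=G_{bc}\,\omega_{cj}\,v_l,\qquad
\eta=G_{ab}G_{bc}\,\omega_{cj}\,v_lw_{l'} \]
are coboundaries for $v,w\in\{x,y\}$. The hypothesis $p\geq q+2$ provides the
further isolated vertices $l$ and $l'$. The first element is $dG_{cj}$.

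The identity $\omega_{cj}v_l+\omega_{cl}v_j=-(dG_{jl})v_c$ shows that $s_{jl}$
negates the classes $[\xi]$ and $[\eta]$. Since
$d(G_{bc}G_{cj}v_l)=s_{bj}\xi-\xi$, the transposition $s_{bj}$ fixes $[\xi]$.
Now $(s_{bj}s_{jl})^3=1$ gives $[\xi]=0$. This settles the forests that have
no tree with three vertices.

Put $\sigma=s_{aj}s_{bc}$. Then
\[ d(G_{ab}G_{bc}G_{cj}v_lw_{l'})
=\eta-\sigma\eta-G_{ab}\,\omega_{bc}\,G_{cj}v_lw_{l'}. \]
The last term is a coboundary by the case just settled, so $\sigma$ fixes
$[\eta]$. Also $s_{ac}\eta=-\eta$. Thus $[\eta]$ is negated by $s_{ac}$,
$s_{jl}$, and their $\sigma$-conjugates $s_{jb}$, $s_{al}$. It is therefore
alternating in $a,b,c,j,l$, and so is fixed by cyclic permutations of $a,b,c$.
The relation $G_{ab}G_{bc}+G_{bc}G_{ca}+G_{ca}G_{ab}=0$ now gives $3[\eta]=0$.
\end{proof}

\subsection*{Euler characteristics}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
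$q=4$ & $0$ & $48,48$ & & & & \\
$q=3$ & $0$ & $12,12$ & $176,435,322,63$ & & & \\
$q=2$ & $0$ & $4,4$ & $38,70,32$ & $152,320,168$ & & \\
$q=1$ & $0$ & $2,2$ & $10,10$ & $24,24$ & $50,50$ & \\
$q=0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
 & $p=0$ & $p=1$ & $p=2$ & $p=3$ & $p=4$ & $p=5$
\end{tabular}
\medskip
\caption{The numbers $h_r^{p,q}$, listed for $r=p+q,\ p+q+1,\dots$}
\label{table}
\end{table}

\begin{proposition}
Table~\ref{table} lists all nonzero $h^{p,q}_r$ with $p+q\leq5$.
\end{proposition}

\begin{proof}
The row $q=0$ is given by Lemma~\ref{lem:marked}, so let $q>0$. By
Lemma~\ref{lem:vanishing}, the column $p=0$ vanishes and the column $p=1$
involves only $r=q+1$ and $r=q+2$. The space $R^{1,q}(q+1)$ has a basis of
$2\cdot q!$ marked trees. They are cocycles, and there are no coboundaries
with $p=1$. Corollary~\ref{cor:alternating} gives
$h^{1,q}_{q+2}=h^{1,q}_{q+1}=2\cdot q!$. It also gives
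$h^{p,1}_{p+1}=h^{p,1}_{p+2}$, so Lemmas~\ref{lem:laplace}
and~\ref{lem:marked} complete the row $q=1$.

It remains to treat the bidegrees $(2,2)$, $(3,2)$ and $(2,3)$. Put
$\epsilon_r=\sum_{p,q}(-1)^qh_r^{p,q}t^{p+2q}$. The differential preserves
$p+2q$. A basis monomial of $A(n)$ is a choice, for each vertex $j$, of one of
$1$, $x_j$, $y_j$, or $G_{ij}$ with $i<j$. Hence
\[ \sum_r\binom nr\epsilon_r=\prod_{i=0}^{n-1}(1+2t-it^2). \]
Taking differences in $n$ gives
$\epsilon_{r+1}=2t\epsilon_r-rt^2(\epsilon_r+\epsilon_{r-1})$. Starting from
$\epsilon_0=1$ and $\epsilon_1=2t$, we find modulo $t^9$
\begin{gather*}
\epsilon_2=3t^2-2t^3,\qquad \epsilon_3=2t^3-10t^4+4t^5,\qquad
\epsilon_4=-5t^4-20t^5+38t^6-12t^7,\\
\epsilon_5=-18t^5+20t^6+140t^7-176t^8,\qquad
\epsilon_6=-11t^6+230t^7-10t^8.
\end{gather*}
The coefficients of $t^6$, $t^7$ and $t^8$ give
\begin{align*}
h_4^{2,2}&=38, & h_5^{2,2}&=20+h_5^{4,1}=70,\\
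h_5^{3,2}&=140+h_5^{1,3}=152, & h_6^{3,2}&=230+h_6^{5,1}=320,\\
h_5^{2,3}&=176, & h_6^{2,3}&=10+h_6^{4,2}=435.
\end{align*}
Lemma~\ref{lem:laplace} gives $h_6^{2,2}=32$ and $h_8^{2,3}=63$. Finally,
Corollary~\ref{cor:alternating} gives $h_7^{3,2}=320-152=168$ and
$h_7^{2,3}=435+63-176=322$.
\end{proof}

\end{document}
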